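\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Ks}{K^{\mathrm{sep}}}

\numberwithin{equation}{section}

\begin{document}

\title[Primitive divisors on Drinfeld modules]
{Primitive divisors of shifted sequences on Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\phi$ be a Drinfeld $\bF_{q}[t]$-module of generic characteristic and rank
at least $2$ over a global function field $K$. We prove that if $x \in K$ is not
torsion and $y \in K$ is arbitrary, then $\phi_{a}(x)-y$ has a primitive divisor
for all but finitely many $a \in \bF_{q}[t]$. This settles, for these modules,
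the analogue of a problem of Everest and Shparlinski on elliptic curves. In rank
one, with $x$ and $y$ independent, we obtain the result for almost all $a$.
\end{abstract}

\maketitle

\section{Introduction}

A {\it primitive divisor} of a term of a sequence is a prime that divides this
term and none of the earlier non-zero terms. Zsigmondy~\cite{Zsig} proved in 1892
that such primes exist for all large terms of $a^{n}-b^{n}$. In 1974,
Schinzel~\cite{Schinzel} extended this to number fields, and in 1988,
Silverman~\cite{Silv} proved it for the denominators of the multiples $nP$ of a
non-torsion rational point on an elliptic curve. All of these are divisibility
sequences. A non-primitive prime of the $n$-th term then already occurs at a
proper divisor of $n$, with nearly the same exponent, and the proofs depend on this.

Everest and Shparlinski~\cite{ES} considered the denominators $D_{n}$ of
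$x(nP+Q)$, where $Q$ is a second point. Here a prime of $D_{n}$ may have appeared
at any earlier index, and with a much smaller exponent. They expected every large
term to have a primitive divisor nevertheless, and gave lower bounds for the
number of primes dividing a product of consecutive terms. The expectation has
been confirmed in cases that stay close to divisibility sequences.

\begin{theorem}[Verzobio~\cite{Ver1}]
\label{thm:ver}
Let $P$ be a non-torsion point and $Q$ a point of prime order on an elliptic curve
over a number field. Then $D_{n}$ has a primitive divisor for all large $n$.
\end{theorem}

Further cases are treated in \cite{Ver2}, and Slob~\cite{Slob} studied torsion
shifts over function fields. For Drinfeld modules, analogues of the theorems of
Zsigmondy and Schinzel for the unshifted sequence are due to Hsia~\cite{Hsia} and
to Ghioca and Tucker~\cite{GT}. Our aim is to allow an arbitrary shift.

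Throughout, $A=\bF_{q}[t]$ has characteristic $p$, $|a|=q^{\deg a}$, and $K$ is a
finite extension of $k=\bF_{q}(t)$. We fix a Drinfeld module $\phi$ over $K$ of
generic characteristic and rank $r$, given by
$$
\phi_{t}(X)=tX+g_{1}X^{q}+\cdots+g_{r}X^{q^{r}}, \qquad g_{r} \neq 0.
$$
We also fix $x, y \in K$, with $x$ non-torsion, and put
$$
z_{a}=\phi_{a}(x)-y \qquad (a \in A).
$$
We call $x$ and $y$ {\it independent} if $\phi_{u}(x)+\phi_{w}(y) \neq 0$ for all
$(u,w) \neq (0,0)$ in $A^{2}$.

A place $v$ {\it divides} $z$ if $v(z)>0$. In a sequence indexed by $A$, a
primitive divisor of the term of index $a$ is a place of $K$ that divides it and
divides no non-zero term whose index has smaller degree. The degree of a place is
that of its residue field over $\bF_{q}$, and the degree of a finite set of places
is the sum of the degrees of its members.

\begin{theorem}
\label{thm:main}
Suppose that $r \geq 2$. There is a constant $c>0$ such that, for all but finitely
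many $a \in A$, the set of primitive divisors of $z_{a}$ has degree at least
$c|a|^{r}$.

If $y \notin \phi_{A}(x)$, the same is true of the set of places that divide
$z_{a}$ and divide no $z_{b}$ with $b \neq a$ and $\deg b \leq \deg a$.
\end{theorem}

\begin{remark}
The height of $z_{a}$ is $O(|a|^{r})$, so the exponent is best possible.
\end{remark}

In rank one, which corresponds to the sequences $\alpha^{n}-\beta$, we have not
been able to treat every index. There we prove the following.

\begin{theorem}
\label{thm:rank1}
Suppose that $r=1$ and that $x$ and $y$ are independent. Then the conclusions of
Theorem~$\ref{thm:main}$ hold for all but $O(q^{n/2})$ of the polynomials $a$ of
degree $n$.
\end{theorem}

In rank at least three, $X-y$ can be replaced by a polynomial.

\begin{theorem}
\label{thm:poly}
Suppose that $r \geq 3$ and that the non-zero polynomial $F \in K[X]$ has a root in
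$\overline{K}$ that is independent of $x$. Then $F(\phi_{a}(x))$ has a primitive
divisor for all but finitely many $a \in A$.
\end{theorem}

\begin{remark}
We compare a lower bound of $abc$-type for the radical of a term with an upper
bound for its non-primitive part, as Gratton, Nguyen and Tucker~\cite{GNT} do for
orbits of rational maps. For independent $x$ and $y$, the box principle bounds the
non-primitive part by $O(|a|^{1+r/2})$. This is enough for $r \geq 3$. For $r=2$,
the case corresponding to elliptic curves, it is as large as the whole term.
There we group together the places at which the orders of $x$ share a large
factor, and treat each group with a single auxiliary curve. To keep this curve
away from the relevant point we use Galois homotheties, a device familiar from
Lang's approach to torsion points on curves \cite{Lang}.

Our lower bound for the radical is special to function fields, and we make no
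claim about the original problem over number fields.
\end{remark}

Section~2 recalls what we need about heights and proves the lower bound for the
radical. In Section~3, we attach lattices to the non-primitive places and study
their bases. Section~4 bounds the non-primitive part. Theorem~\ref{thm:main} is
proved in Section~5, and Theorems~\ref{thm:rank1} and \ref{thm:poly} in Section~6.

Implied constants may depend on $K$, $\phi$, $x$, $y$ and $F$, but never on $a$.
The letter $\pi$ always denotes a monic irreducible element of $A$.

\section{Heights of Points on Drinfeld Modules}

Let $L$ be a finite extension of $K$. For $z \in L$, put
$$
h_{L}(z)=\sum_{v} \max \{0,-v(z)\} \deg v,
$$
the sum being over the normalised valuations of $L$. For $z \neq 0$, let
$\cZ_{L}(z)$ be the set of places of $L$ dividing $z$. By the product formula,
\begin{equation}
\label{eq:liouville}
\deg \cZ_{L}(z) \leq h_{L}(z).
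\end{equation}
If $L'/L$ is finite, then $h_{L'}=[L':L]h_{L}$ on $L$. If $T'$ is a finite set of
places of $L'$ and $T$ is the set of places of $L$ below them, then
\begin{equation}
\label{eq:descend}
\deg T' \leq [L':L] \deg T.
\end{equation}

The {\it canonical height} is
$\hh_{L}(z)=\lim_{n \to \infty} q^{-rn}h_{L}(\phi_{t^{n}}(z))$. We drop the
subscript when $L=K$.

\begin{lemma}
\label{lem:denis}
The difference $\hh_{L}-h_{L}$ is bounded on $L$. We have
$\hh_{L}(\phi_{a}(z))=|a|^{r}\hh_{L}(z)$ for $a \in A$, and $\hh_{L}(z)>0$ unless
$z$ is torsion.
\end{lemma}

\begin{proof}
See Denis~\cite{Denis}.
\end{proof}

\begin{lemma}
\label{lem:mason}
There is a constant $C_{L}$ such that every $\gamma \in L \setminus L^{p}$ satisfies
$$
h_{L}(\gamma) \leq \deg \{ v : v(\gamma) \neq 0 \text{ or } v(\gamma-1) \neq 0 \}+C_{L}.
$$
\end{lemma}

\begin{proof}
This is Mason's inequality \cite{Mason}. It follows from the Riemann--Hurwitz
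formula for the separable map defined by $\gamma$.
\end{proof}

Each $\phi_{a}$ with $a \neq 0$ has derivative $a$, so it is separable. Its kernel
$\phi[a] \subset \Ks$ is isomorphic to $(A/a)^{r}$.

\begin{proposition}
\label{prop:radical}
There is a constant $\kappa>0$, depending only on $K$ and $\phi$, with the
following property. Let $L/K$ be finite and separable, and let $x_{0}, y_{0} \in L$.
Then
$$
\deg \cZ_{L}(\phi_{a}(x_{0})-y_{0}) \geq \kappa \, \hh_{L}(x_{0})|a|^{r}-O(1)
$$
for all $a \in A$ with $\phi_{a}(x_{0}) \neq y_{0}$. Here the implied constant also
depends on $L$, $x_{0}$ and $y_{0}$.
\end{proposition}

\begin{proof}
Extend $|\cdot|$ to an absolute value of $\overline{K}$. The non-zero elements of
$\phi[t^{2}]$ do not all have the same absolute value. For if they did, then for
$\xi \in \phi[t^{2}] \setminus \phi[t]$ the identity
$$
\phi_{t}(\xi)=t\xi \prod_{0 \neq \eta \in \phi[t]} \frac{\eta-\xi}{\eta}
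$$
would give $|\phi_{t}(\xi)|=q|\xi|$, although $\phi_{t}(\xi)$ is one of these
elements. So there are non-zero $\xi, \xi' \in \phi[t^{2}]$ with
$\xi/\xi' \notin \overline{\bF}_{q}$. Choose $s \geq 0$ such that $\xi/\xi'$ is not
a $p^{s+1}$-th power in $\Ks$.

Let $L'$ be a finite separable extension of $L$ that contains $\phi[t^{2}]$ and,
for each $\rho \in A$ of degree at most $1$, an element $\theta_{\rho}$ with
$\phi_{t^{2}}(\theta_{\rho})=y_{0}-\phi_{\rho}(x_{0})$. We may assume that
$\deg a \geq 2$. Write $a=t^{2}a'+\rho$ and put $Z=\phi_{a'}(x_{0})-\theta_{\rho}$.
Then
$$
\phi_{t^{2}}(Z)=\phi_{a}(x_{0})-y_{0} \neq 0.
$$

At least one of $Z/\xi$ and $Z/\xi'$, say the first, is not a $p^{s+1}$-th power in
$L'$. Thus $Z/\xi=\gamma^{p^{j}}$ with $j \leq s$ and
$\gamma \in L' \setminus L'^{p}$. Outside a finite set of places independent of
$a$, the function $\gamma$ has no pole, and at each zero of $\gamma$ or $\gamma-1$
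we have $Z \equiv 0$ or $Z \equiv \xi$, so that $\phi_{t^{2}}(Z) \equiv 0$.
Lemmas~\ref{lem:mason} and \ref{lem:denis} now give
$$
\deg \cZ_{L'}(\phi_{a}(x_{0})-y_{0}) \geq p^{-s}h_{L'}(Z/\xi)-O(1)
\geq p^{-s}q^{-2r}\hh_{L'}(x_{0})|a|^{r}-O(1).
$$
By \eqref{eq:descend}, we can take $\kappa=p^{-s}q^{-2r}$.
\end{proof}

\section{Properties of the Shifted Sequences}

Call a place $v$ of $K$ {\it good} if $x$, $y$ and the coefficients of $\phi_{t}$
are integral at $v$. All but finitely many places are good. The residue field of a
good place is a finite $A$-module through $\phi$. By the {\it order} of a torsion
element of an $A$-module we mean the monic generator of its annihilator, and we
write $d_{v}$ for the order of $x$ modulo $v$.

\begin{lemma}
\label{lem:period}
Let $v$ be a good place dividing $z_{a}$. Then $v$ divides $z_{b}$ if and only if
$d_{v} \mid a-b$. In particular, if $|d_{v}|>|a|$, then $v$ divides no $z_{b}$ with
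$b \neq a$ and $\deg b \leq \deg a$.
\end{lemma}

\begin{proof}
We have $z_{a}-z_{b}=\phi_{a-b}(x)$.
\end{proof}

{\it From here to the end of Section~$4$, we assume that $x$ and $y$ are independent.}

For $\lambda=(u,w) \in A^{2}$, put $\|\lambda\|=\max\{|u|,|w|\}$ and
$\psi(\lambda)=\phi_{u}(x)+\phi_{w}(y)$. The map $\psi$ is $A$-linear and injective.
By Lemma~\ref{lem:denis}, there is a constant $C_{1}$ with
\begin{equation}
\label{eq:C1}
h(\psi(\lambda)) \leq C_{1}\|\lambda\|^{r} \qquad (\lambda \neq 0).
\end{equation}

Given $a$ and a monic $d \in A$, let $\mu_{a}(d)$ be the degree of the set of good
places $v$ that divide $z_{a}$ and have $d_{v}=d$. Each of these places divides
$\psi(\lambda)$ for every $\lambda$ in the lattice
$$
\Lambda_{d}=A \cdot (a,-1)+A \cdot (d,0),
$$
which has determinant $d$. By the reduction theory of lattices over $A$
\cite{Mahler}, $\Lambda_{d}$ has a basis $\lambda_{1}, \lambda_{2}$ with
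\begin{equation}
\label{eq:reduced}
\|\lambda_{1}\| \leq \|\lambda_{2}\| \quad \text{and} \quad
\|\lambda_{1}\| \, \|\lambda_{2}\|=|d|.
\end{equation}

\begin{lemma}
\label{lem:trivial}
We have $\mu_{a}(d) \leq C_{1}|d|^{r/2}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:liouville} and \eqref{eq:C1} to $\psi(\lambda_{1})$.
\end{proof}

\begin{lemma}
\label{lem:homothety}
There is an integer $m_{0}$ such that, whenever $\deg \pi \geq m_{0}$, some element
of $\operatorname{Gal}(\Ks/K)$ acts on $\phi[\pi]$ as $\phi_{t}$.
\end{lemma}

\begin{proof}
Let $K'$ be a finite separable extension of $K$ over which all endomorphisms of
$\phi$ are defined. Pink and R\"utsche \cite[Theorem~0.2]{PR} proved that the image
of $\operatorname{Gal}(\Ks/K')$ in $\prod_{\pi}\operatorname{GL}_{r}(A_{\pi})$ is
open in the centraliser of $\operatorname{End}(\phi)$. For all but finitely many
$\pi$, it therefore contains the scalars $A_{\pi}^{\times}$.
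\end{proof}

Write $\Phi(X,Y)=(\phi_{t}(X),\phi_{t}(Y))$ and, for $G \in K[X,Y]$, put
$G^{*}=G \circ \Phi$. The next proof uses Scanlon's theorem \cite{Scanlon}: an
irreducible subvariety of $\overline{K}{}^{2}$ in which the points with torsion
coordinates are Zariski dense is a translate, by such a point, of an algebraic
subgroup that is stable under the diagonal action of $A$.

\begin{lemma}
\label{lem:exceptional}
Let $G \in K[X,Y]$ be irreducible. For all but finitely many $a$, there are only
$O_{G}(|a|^{1/2})$ monic $e \in A$ such that $\Lambda_{e}$ has a basis
$\lambda_{1}, \lambda_{2}$ for which $R=(\psi(\lambda_{1}),\psi(\lambda_{2}))$
satisfies $G(R)=G^{*}(R)=0$.
\end{lemma}

\begin{proof}
The point $R$ determines $\lambda_{1}$ and $\lambda_{2}$, and hence $e$. If
$G \nmid G^{*}$, there are only finitely many possible $R$ and we are done. So
suppose that $G \mid G^{*}$.

{\it Step 1: the components of the curve.} Let $V \subset \overline{K}{}^{2}$ be
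the zero set of $G$. Then $\Phi(V) \subseteq V$. The map $\Phi$ is finite and is
defined over $K$, and the components of $V$ are conjugate over $K$. Hence $\Phi$
permutes these components, and some iterate $\Phi^{n}$ maps each of them to itself.

If a component is a vertical line $X=\xi$, then $\phi_{t^{n}}(\xi)=\xi$, so $\xi$
is torsion. Since $\psi(\lambda_{1})$ is not torsion, $R$ must lie on a
non-vertical component $W$. It is enough to count the $e$ belonging to one such $W$.

The projection of $W$ to the $X$-axis has finite fibres and omits only finitely
many values. A point of $W$ with torsion first coordinate has a finite orbit under
$\Phi^{n}$, so its second coordinate is torsion too. Thus $W$ contains infinitely
many torsion points. By Scanlon's theorem, $W=\zeta+H$, where $\zeta$ is torsion
and the non-vertical curve $H$ is an $A$-submodule of $\overline{K}{}^{2}$.

{\it Step 2: a linear relation.} The set
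$$
\mathcal{M}=\{ (\lambda,\lambda') \in A^{2} \times A^{2} :
(\psi(\lambda),\psi(\lambda')) \in H \}
$$
is an $A$-module. It contains no $(0,\lambda')$ with $\lambda' \neq 0$, since the
multiples of such a pair would give infinitely many points of $H$ with $X=0$. So
there is a $2 \times 2$ matrix $M$ over $k$, depending only on $W$, such that
$\lambda'=\lambda M$ on $\mathcal{M}$. If $b \neq 0$ annihilates $\zeta$, then
$(b\lambda_{1},b\lambda_{2}) \in \mathcal{M}$. Hence $\lambda_{2}=\lambda_{1}M$.

{\it Step 3: counting.} Consider the quadratic form
$\Omega(\lambda)=\det(\lambda,\lambda M)$. We have
$\Omega(\lambda_{1}) \in \bF_{q}^{\times}e$, so we may assume that $\Omega$ is not
identically zero. As $(a,-1) \in \Lambda_{e}$, we can write $(a,-1)=\lambda_{1}U$,
where $U=uI+wM$ and $u, w \in A$. Since $U$ commutes with $M$,
$$
\Omega(a,-1)=\Omega(\lambda_{1}) \det U.
$$

Let $\delta$ be a common denominator of the entries of $M$. Then
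$\delta^{2}\det U \in A$, so $e$ divides $\delta^{2}\Omega(a,-1)$. This element of
$A$ is non-zero for all but at most two values of $a$, and its absolute value is
$O_{G}(|a|^{2})$. A non-zero $f \in A$ has $O(|f|^{1/4})$ monic divisors, and the
lemma follows.
\end{proof}

\section{Upper Bounds}

Put $N=|a|$ and
$$
E(a)=\sum_{|d| \leq N}\mu_{a}(d),
$$
the sum being over monic $d$. This is the degree of the set of good places $v$ that
divide $z_{a}$ and have $|d_{v}| \leq |a|$.

\begin{proposition}
\label{prop:upper}
If $r \geq 2$, then $E(a)=o(N^{r})$ as $N \to \infty$.
\end{proposition}

We shall deduce the case $r=2$ from the following estimate.

\begin{proposition}
\label{prop:group}
Suppose that $r=2$, and fix $m \geq m_{0}$. Let $E_{m}(a)$ be the part of the sum
$E(a)$ that comes from those $d$ with an irreducible factor of degree $m$. For all
but finitely many $a$,
$$
E_{m}(a) \leq 4q^{2}C_{1}q^{-m/2}N^{2}+O_{m}(N^{3/2}).
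$$
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:group}}

Put $Q=q^{m}$ and $B=Q^{3/2}$. In this proof, $\pi$ runs over the monic
irreducibles of degree $m$, of which there are at most $Q$. We will show that
\begin{equation}
\label{eq:group}
\sum_{\pi}\mu_{a}(e\pi) \leq 2q^{2}C_{1}B|e|+O_{m}(1)
\end{equation}
for all monic $e$, with $O_{m}(N^{1/2})$ exceptions.

Take a basis $\lambda_{1}, \lambda_{2}$ of $\Lambda_{e}$ as in \eqref{eq:reduced},
and write $\|\lambda_{2}\|=q^{j}\|\lambda_{1}\|$. Put $R_{i}=\psi(\lambda_{i})$ and
$R=(R_{1},R_{2})$. By \eqref{eq:C1},
\begin{equation}
\label{eq:hR}
h(R_{1}) \leq C_{1}q^{-j}|e|, \qquad h(R_{2}) \leq C_{1}q^{j}|e|.
\end{equation}

{\it Case 1: $q^{j}>B$.} Since $\pi\lambda_{1} \in \Lambda_{e\pi}$, we have
$$
\mu_{a}(e\pi) \leq h(\psi(\pi\lambda_{1})) \leq C_{1}Q^{2}q^{-j}|e|.
$$
The sum over $\pi$ is at most $C_{1}B|e|$, which gives \eqref{eq:group}.

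{\it Case 2: $q^{j} \leq B$.} We have
$\pi\Lambda_{e} \subsetneq \Lambda_{e\pi} \subset \Lambda_{e}$. So $\Lambda_{e\pi}$
contains a vector $\alpha_{\pi}\lambda_{1}+\beta_{\pi}\lambda_{2}$, where
$\alpha_{\pi}$ and $\beta_{\pi}$ have degree less than $m$ and are not both zero.
Let
$$
I_{\pi}=\left( \phi_{\pi}(X), \; \phi_{\pi}(Y), \;
\phi_{\alpha_{\pi}}(X)+\phi_{\beta_{\pi}}(Y) \right) \subset K[X,Y].
$$
Every place counted in $\mu_{a}(e\pi)$ divides the values of these three generators
at $R$.

Since $\phi_{\pi}$ is separable, $K[X,Y]/I_{\pi}$ is an \'etale $K$-algebra. The
zero set $Z_{\pi}$ of $I_{\pi}$ is the kernel of a surjection
$\phi[\pi]^{2} \to \phi[\pi]$, so it has $Q^{2}$ points. Thus $I_{\pi}$ has
codimension $Q^{2}$, and it consists of the polynomials in $K[X,Y]$ that vanish on
$Z_{\pi}$.

There are more than $B^{2}=Q^{3}$ monomials of degree at most $Bq^{j}$ in $X$ and
at most $Bq^{-j}$ in $Y$. Hence there is a non-zero $G \in \bigcap_{\pi}I_{\pi}$ with
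$$
\deg_{X}G \leq Bq^{j}, \qquad \deg_{Y}G \leq Bq^{-j}.
$$
We choose $G$ to depend only on $j$ and the pairs $(\alpha_{\pi},\beta_{\pi})$. It
then belongs to a finite set of polynomials that depends on $m$, but not on $a$ or $e$.

Write $G=G_{1} \cdots G_{l}$ with each $G_{i}$ irreducible in $K[X,Y]$. Call $e$
{\it exceptional} if $G_{i}(R)=G_{i}^{*}(R)=0$ for some $i$. By
Lemma~\ref{lem:exceptional}, for all but finitely many $a$ there are
$O_{m}(N^{1/2})$ exceptional $e$.

Suppose that $e$ is not exceptional. For each $i$, pick one of $G_{i}$ and
$G_{i}^{*}$ that does not vanish at $R$, and let $\widetilde{G}$ be the product of
the polynomials picked. If $\zeta \in Z_{\pi}$ is a zero of $G_{i}$ and $\sigma$ is
the automorphism given by Lemma~\ref{lem:homothety}, then
$$
G_{i}^{*}(\zeta)=G_{i}(\sigma\zeta)=\sigma(G_{i}(\zeta))=0.
$$
So $\widetilde{G}$ still vanishes on every $Z_{\pi}$, and lies in every $I_{\pi}$.
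Express it in terms of the three generators of $I_{\pi}$. Only finitely many such
expressions are needed, so their coefficients are integral outside a finite set of
places that depends on $m$ but not on $a$ or $e$. Every other place counted on the
left of \eqref{eq:group} divides $\widetilde{G}(R) \neq 0$.

As $\phi_{t}$ has degree $q^{2}$, the degrees of $\widetilde{G}$ in $X$ and $Y$ are
at most $q^{2}Bq^{j}$ and $q^{2}Bq^{-j}$. By \eqref{eq:hR},
$$
h(\widetilde{G}(R)) \leq q^{2}B \left( q^{j}h(R_{1})+q^{-j}h(R_{2}) \right)+O_{m}(1)
\leq 2q^{2}C_{1}B|e|+O_{m}(1).
$$
Now \eqref{eq:group} follows from \eqref{eq:liouville}.

Finally, we sum over the monic $e$ with $|e| \leq N/Q$, of which there are at most
$2N/Q$. Those satisfying \eqref{eq:group} contribute at most
$4q^{2}C_{1}Q^{-1/2}N^{2}+O_{m}(N)$. By Lemma~\ref{lem:trivial}, each exceptional
$e$ contributes at most $C_{1}QN$. \hfill $\square$

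\subsection{Proof of Proposition~\ref{prop:upper}}

Lemma~\ref{lem:trivial} gives $E(a) \leq 2C_{1}N^{1+r/2}$, which suffices for
$r \geq 3$.

Let $r=2$, and fix integers $m_{2} \geq m_{1} \geq m_{0}$. Put
$$
\varrho=\prod_{m_{1} \leq \deg \pi \leq m_{2}} \left( 1-|\pi|^{-1} \right).
$$
At most $2\varrho N+O_{m_{2}}(1)$ monic $d$ with $|d| \leq N$ have no irreducible
factor with degree in $[m_{1},m_{2}]$. We apply Lemma~\ref{lem:trivial} to these
and Proposition~\ref{prop:group} to the others, and obtain
$$
\limsup_{N \to \infty}\frac{E(a)}{N^{2}}
\leq 4q^{2}C_{1}\sum_{m \geq m_{1}}q^{-m/2}+2C_{1}\varrho.
$$
Since $\sum_{\pi}|\pi|^{-1}$ diverges, $\varrho \to 0$ as $m_{2} \to \infty$. We
then let $m_{1} \to \infty$. \hfill $\square$

\section{Proof of Theorem~\ref{thm:main}}

\subsection{$x$ and $y$ independent}

By Proposition~\ref{prop:radical}, the set of good places $v$ that divide $z_{a}$
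and have $|d_{v}|>|a|$ has degree at least
\begin{equation}
\label{eq:final}
\kappa \, \hh(x)|a|^{r}-E(a)-O(1).
\end{equation}
Both assertions follow from Proposition~\ref{prop:upper} and Lemma~\ref{lem:period}.

\subsection{$x$ and $y$ dependent}

Here we follow the classical argument for divisibility sequences, with
Proposition~\ref{prop:radical} in place of Siegel's theorem.

Since $x$ is not torsion, there are coprime $\alpha, \beta \in A$, with $\beta$
monic, such that $\phi_{\beta}(y)-\phi_{\alpha}(x)$ is torsion. Choose $x' \in \Ks$
with $\phi_{\beta}(x')=x$. Then $\eta=y-\phi_{\alpha}(x')$ is torsion, of order
$\ell$ say, and
$$
z_{a}=\phi_{f}(x')-\eta, \qquad \text{where } f=a\beta-\alpha.
$$
Note that $\gcd(f,\beta)=1$. We take $|a|>|\alpha|$, so that $|f|=|a\beta|$. For
$b$ prime to $\ell$, let $\eta_{b}$ be the unique element of $\phi_{A}(\eta)$ with
$\phi_{b}(\eta_{b})=\eta$.

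Fix $J$ such that $\sum_{\deg \pi>J}|\pi|^{-r} \leq \kappa/4$. Let $\Pi$ be the
product of all $\pi$ of degree at most $J$, and put $L=K(x',\phi[\Pi])$. We discard
finitely many places of $L$, so that the remaining ones lie above good places, $x'$
and the elements of the finite module $\phi_{A}(\eta)+\phi[\Pi]$ are integral at
them, and reduction is injective on this module.

Let $T$ be the set of remaining places $v$ of $L$ at which
\begin{equation}
\label{eq:T}
\phi_{f}(x') \equiv \eta, \qquad \phi_{f/\pi}(x') \not\equiv \eta_{\pi}
\quad \text{for all $\pi \mid f$ with $\pi \nmid \ell$.}
\end{equation}

\subsubsection{The degree of $T$}

Let $f_{0}$ be the product of those $\pi$ in \eqref{eq:T} that have degree at most
$J$. Let $\Theta$ be the set of elements $\eta_{f_{0}}+\xi$, where $\xi$ has order
exactly $f_{0}$. Then
$$
\#\Theta=\prod_{\pi \mid f_{0}} \left( |\pi|^{r}-1 \right)
\geq |f_{0}|^{r}\prod_{\pi} \left( 1-|\pi|^{-r} \right)
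=\left( 1-q^{1-r} \right)|f_{0}|^{r} \geq \frac{|f_{0}|^{r}}{2}.
$$

No remaining place divides two of the elements $\phi_{f/f_{0}}(x')-\theta$ with
$\theta \in \Theta$. Only finitely many $f_{0}$ and $\theta$ can occur as $a$
varies. So, by Proposition~\ref{prop:radical}, the remaining places that divide one
of these elements form a set of degree at least
$\frac{1}{2}\kappa\hh_{L}(x')|f|^{r}-O(1)$. At such a place,
$\phi_{f}(x') \equiv \eta$ and, for $\pi \mid f_{0}$,
$$
\phi_{f/\pi}(x') \equiv \eta_{\pi}+\phi_{f_{0}/\pi}(\xi) \not\equiv \eta_{\pi}.
$$

For each $\pi$ in \eqref{eq:T} of degree greater than $J$, the set of places
dividing $\phi_{f/\pi}(x')-\eta_{\pi}$ has degree at most
$\hh_{L}(x')|f/\pi|^{r}+O(1)$. After removing all of these, we find that
\begin{equation}
\label{eq:degT}
\deg T \geq \frac{\kappa}{4}\hh_{L}(x')|f|^{r}-O(1+\deg f).
\end{equation}

\subsubsection{The order of $x$ at the places of $T$}

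Let $v \in T$, let $d'$ be the order of $x'$ modulo $v$, and put $g=\gcd(d',f)$.
Since $\phi_{f}(x') \equiv \eta$ has order $\ell$, we have $d'=\ell g$, and so
$\ell$ is prime to $f/g$. If some $\pi$ divided $f/g$, then
$\phi_{f/\pi}(x')-\eta_{\pi}$ would be annihilated modulo $v$ by both $\ell$ and
$\pi$. It would then vanish modulo $v$, contrary to \eqref{eq:T}. So, up to a
constant factor, $d'=\ell f$, and the order of $x=\phi_{\beta}(x')$ modulo $v$ is
$\ell f/\gcd(\ell,\beta)$. The absolute value of this order is
$|a| \, |\operatorname{lcm}(\ell,\beta)|$.

If $\operatorname{lcm}(\ell,\beta) \neq 1$, Lemma~\ref{lem:period} shows that the
place of $K$ below $v$ divides no $z_{b}$ with $b \neq a$ and $\deg b \leq \deg a$.
Otherwise $y=\phi_{\alpha}(x)$, and the order is $a-\alpha$ up to a constant factor.
The only $b$ of smaller degree than $a$ for which $v$ divides $z_{b}$ is then
$b=\alpha$, and $z_{\alpha}=0$. In both cases the place below $v$ is a primitive
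divisor of $z_{a}$. The theorem now follows from \eqref{eq:degT} and
\eqref{eq:descend}. \hfill $\square$

\section{Proofs of Theorems~\ref{thm:rank1} and \ref{thm:poly}}

\subsection{Rank one}

We use the counting argument of Matthews~\cite{Matthews}. Let $T_{i}$ be the set of
good places $v$ that divide some $z_{a}$ and have $\deg d_{v}=i$. Modulo such a
place, $x$ and $y$ generate a module with $q^{i}$ elements. The number of
$\lambda \in A^{2}$ with $\|\lambda\| \leq q^{i/2}$ is greater than $q^{i}$ and at
most $q^{i+2}$. So each $v \in T_{i}$ divides $\psi(\lambda)$ for some non-zero
$\lambda$ in this range, and \eqref{eq:C1} gives
$\deg T_{i} \leq C_{1}q^{2+3i/2}$.

If $i \leq n$, then by Lemma~\ref{lem:period} a place of $T_{i}$ divides $z_{a}$
for at most $q^{n+1-i}$ polynomials $a$ of degree $n$. Therefore
$$
\sum_{\deg a=n}E(a) \leq \sum_{i=0}^{n}C_{1}q^{n+3+i/2}=O(q^{3n/2}).
$$
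It follows that $E(a) \leq \frac{1}{2}\kappa\hh(x)q^{n}$ for all but $O(q^{n/2})$
of these $a$. The bound \eqref{eq:final} is valid in every rank, and
Theorem~\ref{thm:rank1} follows. \hfill $\square$

\subsection{Polynomial values}

We may enlarge $K$ so that it contains the roots of $F$. Regard $K$ as an
$A$-module through $\phi$, and write $\overline{z}$ for the image of $z$ in the
$k$-vector space $(K \otimes_{A} k)/kx$. Some root of $F$ has non-zero image. As
there are finitely many roots, we can choose a root $y$ with $\overline{y} \neq 0$
such that $|\beta| \geq 1$ whenever $\overline{y'}=\beta\overline{y} \neq 0$ for a
root $y'$.

By Proposition~\ref{prop:radical}, the set of places dividing
$z_{a}=\phi_{a}(x)-y$ has degree at least $\kappa\hh(x)|a|^{r}-O(1)$. Outside a
fixed finite set, each of them divides $F(\phi_{a}(x))$. If such a place is not
primitive, it also divides a non-zero element $z'=\phi_{b}(x)-y'$, where
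$\deg b<\deg a$ and $F(y')=0$. If $z'$ is torsion, then $y'$ determines $b$, so
this case accounts for a fixed finite set of places.

Suppose that $z'$ is not torsion. We claim that $z_{a}$ and $z'$ are independent
once $|a|$ is large. Otherwise $z'=\beta z_{a}$ in $K \otimes_{A} k$ for some
$\beta \neq 0$. Then $y'=\beta y+\alpha x$ with $\alpha=b-\beta a$. Here $\alpha$
and $\beta$ are determined by $y'$, and $|\beta| \geq 1$. For $|a|>|\alpha|$ this
gives $|b| \geq |a|$, a contradiction.

Let $n=\deg a$. The pairs $(u,w) \in A^{2}$ with both degrees at most $n/2$ form an
$\bF_{q}$-vector space of dimension at least $n+1$. The condition
$\deg(ua+wb) \leq n/2$ imposes at most $n$ linear equations, so it has a non-zero
solution. Then
$$
\phi_{u}(z_{a})+\phi_{w}(z')=\phi_{ua+wb}(x)-\phi_{u}(y)-\phi_{w}(y')
$$
is non-zero, has height $O(|a|^{r/2})$, and is divisible by every good place that
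divides both $z_{a}$ and $z'$. There are $O(|a|)$ pairs $(b,y')$. So the places
dividing $z_{a}$ that are not primitive divisors of $F(\phi_{a}(x))$ form a set of
degree $O(|a|^{1+r/2})$. Since $1+r/2<r$, this proves Theorem~\ref{thm:poly}.
\hfill $\square$

\end{document}
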